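\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the a priori estimates for positive solutions of the Choquard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zexing Li's a priori estimates for radially decreasing positive solutions of
$-\Delta u+u=(|\cdot|^{-\alpha}*u^p)u^{p-1}$ in $\R^d$. It covers all $d\ge1$, all $\alpha\in(0,d)$ and all subcritical $p\ge2$, with constants continuous in $(\alpha,p)$. The main point is that the Pohozaev identity with weight $|x|^2$ bounds the second moment of $u^2$ by its mass. The bound on the mass then follows from H\"older's inequality. As an application, we recover Li's uniqueness and non-degeneracy theorems near the Newtonian case by a single compactness argument.
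\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}

This paper concerns positive weak solutions $u\in H^1(\R^d)$ of
\begin{equation}\label{Ch}\tag{Choquard}
-\Delta u+u=(|\cdot|^{-\alpha}*u^p)\,u^{p-1}\quad\text{in }\R^d,
\end{equation}
with parameters in the range
\begin{equation}\label{range}
d\ge1,\qquad 0<\alpha<d,\qquad \frac12\ge\frac1p>\frac{d-2}{2d-\alpha}.
\end{equation}
The equation describes solitary waves of the generalized Hartree equation. For $(d,\alpha,p)=(3,1,2)$ it is Pekar's model of the polaron; see \cite{MVSguide} for the background. A positive solution is not assumed to minimize any functional, so no bound on its energy is given at the outset.

We call $u$ \emph{radially decreasing} if it is a non-increasing function of $r=|x|$. Our proof of the a priori estimates quotes only one fact about \eqref{Ch}, the qualitative regularity of an individual solution. No constant is taken from it.

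\begin{thm}[{\cite[Proposition 4.1]{MVS}}]\label{thmreg}
Under \eqref{range}, every positive solution of \eqref{Ch} belongs to $C^2(\R^d)\cap W^{2,q}(\R^d)$ for all $q\in(1,\infty)$.
\end{thm}

In particular, $u$ and $\nabla u$ are bounded and tend to zero at infinity.

\subsection{A priori estimates}

Our purpose is a simple proof of the main theorem of Li \cite[Theorem 1.5]{Li}.

\begin{thm}\label{thmmain}
Assume \eqref{range} and let $q\in(1,\infty)$. Every radially decreasing positive solution $u$ of \eqref{Ch} satisfies
\begin{align}
\|u\|_{W^{2,q}(\R^d)}&\le C(d,\alpha,p;q),\label{main1}\\
u(x)+|\nabla u(x)|&\le C'(d,\alpha,p)\,e^{-|x|/2},\qquad x\in\R^d.\label{main2}
\end{align}
Both constants are continuous functions of $(\alpha,p)$ on the range \eqref{range}, including at $p=2$.
\end{thm}

There are two classical routes to bounds of this kind. Gidas--Spruck \cite{GS} argue by blow-up, while de Figueiredo--Lions--Nussbaum \cite{FLN} test the equation with an eigenfunction and use the Pohozaev identity. Li follows the second route. On $\R^d$ the main obstacle is that the effective potential $H=(|\cdot|^{-\alpha}*u^p)u^{p-2}$ could stay close to $1$ on a very large region, where $u$ would be almost flat. Li excludes this by combining two-sided bounds for the Riesz potential, a lower bound for its slope obtained from the geometry of intersecting balls, and a case analysis of the radial ODE. Concentration at the origin is then excluded by a Pohozaev identity on a ball, with several nonlocal remainder terms to estimate. A bootstrap finishes the proof.

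We know of no other proof in the range \eqref{range}, and the theorem has since become an ingredient of the uniqueness theory. Fan--Li--Zhang \cite{FLZ} prove uniqueness of the positive solution throughout \eqref{range} by a continuation argument that takes its compactness from Li's theorem. Ma \cite{Ma} treats $p<2$ for $d\ge3$, and relies on \cite{FLZ} for $p\ge2$. Xia--Zhang--Zhang \cite{XZZ} obtain uniqueness by spectral and minimax arguments; within \eqref{range} they cover $d\ge3$, $\alpha\le d-2$.

Our proof rests on one new estimate,
\begin{equation}\label{moment}
\int_{\R^d}|x|^2u^2\le\frac{C_d}{\alpha}\int_{\R^d}u^2 .
\end{equation}
It follows by inserting the elementary bound $H\le1+\lambda|x|^{-2}$ into the Pohozaev identity with weight $|x|^2$. By \eqref{moment}, half of the mass $M_0=\int u^2$ lies in a fixed ball, so the interaction energy is at least a constant times $M_0^p$. The usual Pohozaev identity says that this energy is a constant times $M_0$. Hence $M_0$ is bounded. This gives $H\le C|x|^{-\sigma}$ with $0<\sigma<2$, which controls $u$ both at the origin and at infinity. We therefore need no quantitative slope bound, no analysis of a flat region, no localized identity and no bootstrap of the constants.

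The individual tools are old. Pairing an eigenfunction with a Pohozaev identity is the idea of \cite{FLN}, and applying such a test to the monotone function $H$ is taken from \cite{Li}. The monotone energy in Lemma \ref{lemdecay} is familiar from ODE methods for local equations \cite{BLP}. Pohozaev identities for general vector fields appear in \cite{PS}. We symmetrize the nonlocal term as in \cite[Proposition 3.1]{MVS}, and it has a sign for the same reason as in Morawetz estimates for the Hartree equation \cite{GV}.

\subsection{Non-degeneracy and uniqueness}

The applications require two further known results. Neither is used for Theorem \ref{thmmain}.

\begin{thm}[Symmetry]\label{thmsym}
Under \eqref{range}, every positive solution of \eqref{Ch} is radially decreasing after a translation.
\end{thm}

This is proved by moving planes. It is due to Ma--Zhao \cite{MZ} under an additional condition on the parameters, which holds in the setting of Theorem \ref{thmapp} below. The condition was removed by de Souza B\"oer, dos Santos and de Paula Ramos; see \cite[Theorem 1.1]{FLZ} for the statement above. Thus the bounds of Theorem \ref{thmmain} hold for every positive solution, once it is centered at the origin.

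For a positive solution $u$, define the linearized operator on $L^2(\R^d)$, with domain $H^2(\R^d)$, by
\[
L_uw=-\Delta w+w-(p-1)(|\cdot|^{-\alpha}*u^p)u^{p-2}w-p\,u^{p-1}\bigl(|\cdot|^{-\alpha}*(u^{p-1}w)\bigr).
\]
Differentiating \eqref{Ch} shows that $\partial_ju\in\ker L_u$. We say that $u$ is \emph{non-degenerate} if $\partial_1u,\dots,\partial_du$ span this kernel.

\begin{thm}[Newtonian case]\label{thmnewton}
For $d\in\{3,4,5\}$ and $(\alpha,p)=(d-2,2)$, equation \eqref{Ch} has exactly one radial positive solution $Q$, and $Q$ is non-degenerate.
\end{thm}

See \cite{Lieb} and \cite[Appendix A]{AR} for uniqueness, and \cite{Lenzmann,Chen} for non-degeneracy. Xiang \cite{Xiang} perturbed this result in $p$ for ground states in dimension three. Li \cite[Theorems 1.8 and 1.9]{Li} proved the following statement about all positive solutions.

\begin{thm}\label{thmapp}
Let $d\in\{3,4,5\}$. There is $\delta>0$ such that, if $|\alpha-(d-2)|\le\delta$ and $2\le p\le2+\delta$, then all positive solutions of \eqref{Ch} are non-degenerate and are translates of one another.
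\end{thm}

This is now a special case of \cite{FLZ}. We include a proof because both assertions follow from Theorem \ref{thmmain} by the standard device of a normalized difference, without an implicit function theorem.

\subsection{Structure of the paper and notations}

Section \ref{s2} contains two lemmas and the functional identities. Theorem \ref{thmmain} is proved in \S\ref{s3}, and Theorem \ref{thmapp} in \S\ref{s4}.

We write $B_r$ for the ball of radius $r$ about the origin, and identify a radial function with its profile. Integrals without a domain are over $\R^d$. The notation $X\lesssim Y$ means $X\le CY$, where $C$ depends only on $(d,\alpha,p)$ and is continuous in $(\alpha,p)$ on \eqref{range}. We set
\begin{equation}\label{sigma}
K(x)=|x|^{-\alpha},\qquad \sigma=d-\frac{2d-\alpha}{p},\qquad\text{so that}\quad 0<\sigma<\min\{2,d\}
\end{equation}
by \eqref{range}.

\section{Preliminaries for the Choquard equation}\label{s2}

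In this section and the next, \eqref{range} holds and $u$ is a radially decreasing positive solution. Put
\[
V=K*u^p,\qquad H=Vu^{p-2},\qquad\text{so that}\quad -\Delta u=(H-1)u.
\]
For $k\in\{0,2\}$, let
\[
M_k=\int|x|^ku^2,\qquad A_k=\int|x|^k|\nabla u|^2,\qquad D_k=\int|x|^kHu^2=\int|x|^kVu^p.
\]
Splitting $K$ at $|x|=1$ gives
\begin{equation}\label{young}
\|K*f\|_{L^\infty}\lesssim\|f\|_{L^\infty}+\|f\|_{L^1}.
\end{equation}
By Theorem \ref{thmreg} and $p\ge2$, both $u^p$ and $\nabla(u^p)$ lie in $L^1\cap L^\infty$. Hence $V$ is $C^1$, the functions $V$, $H$ and $\nabla V=K*\nabla(u^p)$ are bounded, and $D_0<\infty$. Since $|x-y|\le2r$ for $x,y\in B_r$, we also have
\begin{equation}\label{ball}
\Bigl(\int_{B_r}u^p\Bigr)^2\le(2r)^\alpha D_0,\qquad r>0.
\end{equation}

\begin{lem}\label{lemH}
The functions $V$ and $H$ are radially decreasing, and $H(r)\lesssim D_0^{1-1/p}\,r^{-\sigma}$ for $r>0$.
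\end{lem}

\begin{proof}
Let $\bar y$ be the reflection of $y$ in the plane $\{y_1=0\}$. Then
\[
V'(r)=\int_{\{y_1>0\}}\bigl[K(re_1-y)-K(re_1-\bar y)\bigr]\,\partial_1(u^p)(y)\,dy\le0,
\]
because the bracket is non-negative. As $p\ge2$, the function $H$ decreases as well.

By \eqref{ball} and monotonicity, $u(r)^p\lesssim D_0^{1/2}r^{\alpha/2-d}$. Inserting this into $V=K*u^p$ and scaling, we get
\[
V(r)\lesssim D_0^{1/2}r^{-\alpha/2}\int|e_1-y|^{-\alpha}|y|^{\alpha/2-d}\,dy\lesssim D_0^{1/2}r^{-\alpha/2}.
\]
Here the integral converges, and is continuous in $\alpha$, for $0<\alpha<d$. The bounds on $u$ and $V$ give the bound on $H$, since $\frac\alpha2+(d-\frac\alpha2)\frac{p-2}{p}=\sigma$.
\end{proof}

Next we introduce the radial energy
\[
E=(u')^2-u^2+\frac2pVu^p .
\]
The equation reads $u''-u+Vu^{p-1}=-\frac{d-1}{r}u'$, and so
\begin{equation}\label{energy}
rE'=-2(d-1)(u')^2+\frac2p\,rV'u^p\le0 .
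\end{equation}

\begin{lem}\label{lemdecay}
If $H(\rho)\le\frac34$, then
\[
u(r)+|u'(r)|\lesssim\bigl(1+H(0)\bigr)\,u(0)\,e^{(\rho-r)/2},\qquad r\ge0 .
\]
\end{lem}

\begin{proof}
The function $E$ is non-increasing and tends to zero, so $E\ge0$. For $r\ge\rho$ this gives $(u')^2\ge(1-\frac2pH)u^2\ge\frac14u^2$, that is, $u'\le-\frac12u$. Hence $u(r)\le u(0)e^{(\rho-r)/2}$ for $r\ge\rho$, and the same bound is trivial for $r\le\rho$. To bound $u'$, use $|\Delta u|\le(1+H(0))u$ in the interior gradient estimate \cite[Theorem 3.9]{GT},
\[
|\nabla u(x)|\le C(d)\sup_{|y-x|<1}\bigl(|u(y)|+|\Delta u(y)|\bigr).\qedhere
\]
\end{proof}

By Lemma \ref{lemH} such a $\rho$ exists, although for now it depends on $u$. So $u$ and $\nabla u$ decay exponentially. Therefore $M_k$, $A_k$, $D_k$ are finite, and there are no boundary terms in the following computation.

\begin{prop}[Functional identities]\label{propid}
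We have
\begin{gather}
A_0+M_0=D_0,\qquad A_2+M_2=D_2+dM_0,\label{nehari}\\
2M_0=(2-\sigma)D_0,\label{poho0}\\
(d+2)M_2\le(4-d)A_2+\frac2p\Bigl(d+2-\frac\alpha2\Bigr)D_2.\label{poho2}
\end{gather}
\end{prop}

\begin{proof}
Testing the equation with $u$ and with $|x|^2u$ gives \eqref{nehari}.

For $k\in\{0,2\}$, integrate $\operatorname{div}(|x|^kE\,x)=|x|^k\bigl((d+k)E+rE'\bigr)$ over $\R^d$. By \eqref{energy},
\begin{equation}\label{pohok}
(d+k)M_k=(k+2-d)A_k+\frac2p\bigl((d+k)D_k-J_k\bigr),\qquad J_k:=-\int|x|^k(x\cdot\nabla V)\,u^p .
\end{equation}
Differentiating the kernel and symmetrizing in $x$ and $y$, we find
\begin{equation}\label{Jk}
J_k=\frac\alpha2\iint\frac{(|x|^kx-|y|^ky)\cdot(x-y)}{|x-y|^{\alpha+2}}\,u(x)^pu(y)^p\,dx\,dy .
\end{equation}
The numerator is the sum of two non-negative terms:
\begin{equation}\label{numerator}
(|x|^kx-|y|^ky)\cdot(x-y)=\frac{|x|^k+|y|^k}{2}\,|x-y|^2+\frac{(|x|^k-|y|^k)(|x|^2-|y|^2)}{2}.
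\end{equation}
To justify \eqref{Jk} for every $\alpha\in(0,d)$, first compute with $K_\epsilon=(|x|^2+\epsilon)^{-\alpha/2}$ in place of $K$. The denominator is then $(|x-y|^2+\epsilon)^{1+\alpha/2}$. As $\epsilon\downarrow0$, the right side converges by monotone convergence. The left side converges by dominated convergence, since $|K_\epsilon*\nabla(u^p)|\le K*|\nabla(u^p)|\in L^\infty$.

The first term of \eqref{numerator} contributes $\frac\alpha2D_k$ to $J_k$, and the second vanishes when $k=0$. Thus
\[
J_0=\frac\alpha2D_0,\qquad J_2\ge\frac\alpha2D_2 .
\]
For $k=2$, \eqref{pohok} now gives \eqref{poho2}. For $k=0$ it gives the usual Pohozaev identity $dM_0=(2-d)A_0+(d-\sigma)D_0$, which is \eqref{poho0} because $A_0=D_0-M_0$.
\end{proof}

\section{A priori estimates for the Choquard equation}\label{s3}

We now prove Theorem \ref{thmmain}.

\medskip
\textbf{Step 1. Eigenfunction estimate.}
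Let $\lambda=\lambda(d)$ be the first Dirichlet eigenvalue of $-\Delta$ on $B_1$. Let $\varphi>0$ be a first Dirichlet eigenfunction on $B_r$, so that $-\Delta\varphi=\lambda r^{-2}\varphi$ and $\partial_\nu\varphi\le0$ on $\partial B_r$. The monotonicity of $H$ and Green's formula give
\[
(H(r)-1)\int_{B_r}u\varphi\le\int_{B_r}(-\Delta u)\varphi
=\frac{\lambda}{r^2}\int_{B_r}u\varphi+\int_{\partial B_r}u\,\partial_\nu\varphi
\le\frac{\lambda}{r^2}\int_{B_r}u\varphi .
\]
Hence
\begin{equation}\label{eigen}
H(r)\le1+\lambda r^{-2},\qquad r>0 .
\end{equation}

\medskip
\textbf{Step 2. The second moment.}
Multiply \eqref{eigen} by $|x|^2u^2$ and integrate. Together with \eqref{nehari}, this yields
\[
D_2\le M_2+\lambda M_0,\qquad A_2\le(d+\lambda)M_0 .
\]
We insert these bounds into \eqref{poho2}, using $4-d\le3$ and $\frac2p\le1$:
\[
(d+2)M_2\le3(d+\lambda)M_0+\Bigl(d+2-\frac\alpha2\Bigr)(M_2+\lambda M_0).
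\]
Thus $\alpha M_2\le C_dM_0$ with $C_d=6d+2(d+5)\lambda$. This is \eqref{moment}.

\medskip
\textbf{Step 3. The $L^2$ bound.}
Put $R=(2C_d/\alpha)^{1/2}$. Then $\int_{|x|\ge R}u^2\le R^{-2}M_2\le\frac12M_0$. By H\"older's inequality, \eqref{ball} and \eqref{poho0},
\[
\Bigl(\frac{M_0}{2}\Bigr)^p\le\Bigl(\int_{B_R}u^2\Bigr)^p\le|B_R|^{p-2}\Bigl(\int_{B_R}u^p\Bigr)^2\le|B_R|^{p-2}(2R)^\alpha\,\frac{2M_0}{2-\sigma}.
\]
Therefore $M_0\lesssim1$, and so $D_0\lesssim1$. Lemma \ref{lemH} now provides a constant $C_1=C_1(d,\alpha,p)>0$, continuous in $(\alpha,p)$, such that
\begin{equation}\label{Hbound}
H(r)\le C_1r^{-\sigma},\qquad r>0 .
\end{equation}

\medskip
\textbf{Step 4. The $L^\infty$ bound.}
Recall from \eqref{sigma} that $\sigma<\min\{2,d\}$. The equation and \eqref{Hbound} give
\[
-u'(r)=r^{1-d}\int_0^r(H(s)-1)u(s)s^{d-1}\,ds\le\frac{C_1u(0)}{d-\sigma}\,r^{1-\sigma},
\]
and hence
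\[
u(r)\ge u(0)\Bigl(1-\frac{C_1r^{2-\sigma}}{(d-\sigma)(2-\sigma)}\Bigr).
\]
Let $r_0$ be the radius at which the last factor equals $\frac12$. Then $|B_{r_0}|\,u(0)^2\le4M_0$, so $u(0)\lesssim1$. By \eqref{young},
\[
H(0)\lesssim u(0)^{p-2}\bigl(u(0)^p+u(0)^{p-2}M_0\bigr)\lesssim1 .
\]

\medskip
\textbf{Step 5. Conclusion.}
By \eqref{Hbound} and $\sigma>0$, Lemma \ref{lemdecay} applies with $\rho=(4C_1/3)^{1/\sigma}$. Together with Step 4, this proves \eqref{main2}. The operator $(-\Delta+1)^{-1}$ is bounded from $L^q$ to $W^{2,q}$ for $1<q<\infty$ \cite[Chapter V, \S3]{Stein}, so
\[
\|u\|_{W^{2,q}}\le C(d,q)\|Hu\|_{L^q}\le C(d,q)H(0)\|u\|_{L^q}.
\]
Thus \eqref{main1} follows from \eqref{main2}. The radii $R$, $r_0$, $\rho$ and all implicit constants are positive continuous functions of $(\alpha,p)$ on \eqref{range}. Hence so are the constants in \eqref{main1} and \eqref{main2}. \qed

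\section{Non-degeneracy and uniqueness}\label{s4}

Fix $d\in\{3,4,5\}$, so that $(\alpha,p)=(d-2,2)$ satisfies \eqref{range}. Let $(\alpha_n,p_n)\to(d-2,2)$ within \eqref{range}, and write
\[
K_n=|\cdot|^{-\alpha_n},\qquad K_*=|\cdot|^{2-d},\qquad W=K_**Q^2,\qquad X=L^2\cap L^\infty .
\]
Then $K_n\to K_*$ in $L^1(B_1)$ and uniformly outside $B_1$, hence in $L^1+L^\infty$. By Lemma \ref{lemH} with $p=2$, the function $W$ vanishes at infinity.

\subsection{Compactness}

\begin{lem}\label{lemcpt}
Let $u_n$ be radially decreasing positive solutions with parameters $(\alpha_n,p_n)$. Then $u_n\to Q$ in $H^2\cap L^\infty$, and $V_n:=K_n*u_n^{p_n}\to W$ uniformly.
\end{lem}

\begin{proof}
By \eqref{main2} and the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence that converges in $X$ to a radial function $U\ge0$. Along it, again by \eqref{main2}, we have $u_n^{p_n-1}\to U$ in $X$ and $u_n^{p_n}\to U^2$ in $L^1\cap L^\infty$. So $V_n\to K_**U^2$ uniformly, and $V_nu_n^{p_n-1}$ converges in $L^2$. The equation then gives $u_n\to U$ in $H^2$ and
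\[
U=(-\Delta+1)^{-1}\bigl[(K_**U^2)U\bigr].
\]
By \eqref{nehari}, every radially decreasing positive solution has $M_0\le D_0\le H(0)M_0$. Hence $V_n(0)u_n(0)^{p_n-2}\ge1$. Thus $V_n(0)$ stays away from zero, and $U\ne0$. Since $(-\Delta+1)^{-1}$ has a positive kernel, $U>0$. Theorem \ref{thmnewton} gives $U=Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thmapp}}

Suppose that no $\delta$ works. By Theorem \ref{thmsym}, there are $(\alpha_n,p_n)$ and $u_n$ as in Lemma \ref{lemcpt} such that, for each $n$, one of the following holds.
\begin{enumerate}
\item There is another radially decreasing positive solution $v_n\ne u_n$. We put $w_n=(u_n-v_n)/\|u_n-v_n\|_{L^2}$.
\item There is $w_n\in\ker L_{u_n}$ with $\|w_n\|_{L^2}=1$, orthogonal to every $\partial_ju_n$. We put $v_n=u_n$.
\end{enumerate}
In case (1) the function $w_n$ is radial, so it too is orthogonal to every $\partial_ju_n$. In both cases
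\begin{equation}\label{linear}
(-\Delta+1)w_n=a_nw_n+b_n\,K_n*(c_nw_n),
\end{equation}
where, with $z_{n,t}=tu_n+(1-t)v_n$,
\[
a_n=(p_n-1)V_n\int_0^1z_{n,t}^{p_n-2}\,dt,\qquad b_n=v_n^{p_n-1},\qquad c_n=p_n\int_0^1z_{n,t}^{p_n-1}\,dt .
\]
By Lemma \ref{lemcpt} and \eqref{main2}, $b_n\to Q$ and $c_n\to2Q$ in $X$. The integral in $a_n$ is uniformly bounded, and it tends to $1$ locally uniformly because $Q>0$. Since $V_n\to W$ uniformly and $W$ vanishes at infinity, $a_n\to W$ uniformly.

Young's and H\"older's inequalities give, for any kernel $G$,
\begin{equation}\label{bilinear}
\|b\,(G*f)\|_{L^2}\le\|b\|_X\|G\|_{L^1+L^\infty}\|f\|_{L^1\cap L^2},\qquad \|cw\|_{L^1\cap L^2}\le\|c\|_X\|w\|_{L^2}.
\end{equation}
So \eqref{linear} becomes
\begin{equation}\label{limit}
(-\Delta+1)w_n=Ww_n+2Q\,K_**(Qw_n)+o(1)\quad\text{in }L^2 .
\end{equation}
In particular $w_n$ is bounded in $H^2$, and a subsequence converges weakly to some $w\in\ker L_Q$. As $\partial_ju_n\to\partial_jQ$ in $L^2$, the limit $w$ is orthogonal to every $\partial_jQ$. Hence $w=0$ by Theorem \ref{thmnewton}.

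By Rellich's theorem, $w_n\to0$ in $L^2_{\rm loc}$ along this subsequence. The decay of $W$ and $Q$ then gives $Ww_n\to0$ in $L^2$ and $Qw_n\to0$ in $L^1\cap L^2$. From \eqref{bilinear} and \eqref{limit} we obtain
\[
1=\|w_n\|_{L^2}\le\|(-\Delta+1)w_n\|_{L^2}\to0,
\]
a contradiction. \qed

\end{document}
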